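\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}
\def\A{\mathcal{A}}\def\M{\mathcal{M}}\def\cH{\mathcal{H}}\def\cK{\mathcal{K}}
\def\cI{\mathcal{I}}\def\cY{\mathcal{Y}}\def\cF{\mathcal{F}}\def\bA{\mathbf{A}}
\def\vac{\mathbf{1}}\def\la{\lambda}\def\tY{\widetilde{Y}}\def\hY{\widehat{Y}}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\re}{Re}
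\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\res}{res}
\allowdisplaybreaks

\begin{document}
\title[Fusion rules theorem for arbitrary automorphisms]{Bimodules, tensor products and the fusion rules theorem for arbitrary automorphisms of a vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be any vertex operator algebra, let $g_1,g_2$ be any two automorphisms of $V$, and put $g_3=g_1g_2$. The automorphisms need not commute, have finite order or act semisimply. To a $g_1$-twisted module $M^1$ we attach $A_{g_3,n}(V)$-$A_{g_2,m}(V)$-bimodules $\A_{n,m}(M^1)$, whose defining relations come from a Riemann--Hilbert problem. We prove that these bimodules compute all twisted intertwining operators, with no rationality or cofiniteness hypothesis, and we characterize the modules for which prescribed levels suffice. When $V$ is $C_2$-cofinite and of CFT type, we deduce that all twisted fusion rules are finite and that any two grading-restricted twisted modules have a tensor product. If $V$ is moreover simple and nontrivial, the Frenkel--Zhu formula holds for indecomposable modules at all sufficiently high levels.
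\end{abstract}
\maketitle

\section{Introduction}
The Zhu algebra \cite{Z96} and the Frenkel--Zhu bimodule \cite{FZ92} turn the computation of fusion rules into a problem about associative algebras. Li \cite{Li99} proved the formula proposed in \cite{FZ92}, and showed that it needs a condition on the modules. For an automorphism $g$ of finite order, Dong, Li and Mason \cite{DLM98} defined the higher twisted Zhu algebras $A_{g,n}(V)$, and Dong and Jiang \cite{DJ08} defined bimodules $A_{g,n,m}(V)$ over them. In the untwisted case, Huang \cite{H22} obtained an unconditional formula by using all levels at once. Twisted modules for general automorphisms were introduced in \cite{H10}, and an algebra of level zero for them in \cite{HY19}.

Our starting point is the twisted fusion rules theorem of Y.~Zhu \cite{Z24}. There $V$ is strongly rational, $g_1$ and $g_2$ commute and have finite order, and the modules are irreducible. The bimodule is the quotient of $M^1$ by the common kernel of certain components of all intertwining operators. Xu \cite{X26a} has since extended Huang's formula to any $V$, still for commuting automorphisms of finite order and with a bimodule built from intertwining operators. Twists of finite order are also treated in \cite{GLZ} by means of conformal blocks. For noncommuting automorphisms, Du and Huang \cite{DH26} defined intertwining operators analytically and constructed tensor products under additional assumptions. Tensor products have been obtained for finite groups (\cite{M21}, assuming a tensor structure for the fixed-point subalgebra, and \cite{X26b}, for strongly rational $V$), and for $C_n$-cofinite modules when the group is abelian \cite{H26}.

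Our first goal is a bimodule theory with no hypothesis on $V$, $g_1$ or $g_2$. In general there are no common eigenvectors, and there is no finite branched cover on which the fields become single-valued. We use instead the $V$-valued functions on $\C\setminus\{0,1\}$ with monodromies $g_1,g_2$ and regular singularities. Each of them acts on a $g_1$-twisted module $M^1$ by a residue at $1$. Let $O_{n,m}(M^1)$ be the span of the images of those which vanish to order greater than $m$ at $0$ and greater than $n$ at $\infty$. We show that
\[\A_{n,m}(M^1)=M^1/O_{n,m}(M^1)\]
is an $A_{g_3,n}(V)$-$A_{g_2,m}(V)$-bimodule, where $g_3=g_1g_2$ (Theorem \ref{thm:bimodule}). No relation is missing: $O_{n,m}(M^1)$ is exactly the common kernel of the $(n,m)$-components of all intertwining maps (Corollary \ref{cor:kernel}).

Our second goal is the fusion rules theorem in the same generality. For sets of degrees $S_2,S_3$ there is a restriction map
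\begin{equation}\label{eq:res}
\res\colon\ \cI\binom{M^3}{M^1\,M^2}\longrightarrow\Hom_{A_{g_3,S_3}(V)}\Big(\A_{S_3,S_2}(M^1)\otimes_{A_{g_2,S_2}(V)}M^2(S_2),\,M^3(S_3)\Big).
\end{equation}
It is always bijective when all degrees are used. In general it is bijective if $M^2$ is induced from $M^2(S_2)$ and $M^3$ is coinduced from $M^3(S_3)$, and these conditions cannot be weakened (Theorem \ref{thm:fusion}). For single degrees this gives
\begin{equation}\label{eq:FZ}
\cI\binom{M^3}{M^1\,M^2}\cong\Hom_{A_{g_3,n}(V)}\Big(\A_{n,m}(M^1)\otimes_{A_{g_2,m}(V)}M^2(m),\,M^3(n)\Big),
\end{equation}
which contains the theorem of \cite{Z24} (Corollary \ref{cor:rational} and Remark \ref{rem:compare}).

Our third goal is the tensor product. Theorem \ref{thm:tensor} gives a criterion for its existence, which is also necessary, in the sense stated there, when $g_3$ is semisimple. Theorem \ref{thm:C2} verifies the criterion for every $C_2$-cofinite $V$ of CFT type and all $g_1,g_2$, and proves that all twisted fusion rules are then finite. If $V\ne\C\vac$ is also simple, it proves \eqref{eq:FZ} for indecomposable modules and all large $n,m$. To our knowledge, none of these results was available for an infinite nonabelian group $\langle g_1,g_2\rangle$, and \eqref{eq:FZ} was not available for noncommuting automorphisms. We do not address the associativity of the tensor product.

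Several ideas are borrowed. Working in the dual of $M^1$ is Li's method of regular representations \cite{Li01}, extended to commuting twists of finite order in \cite{Z25}. Assembling many levels into one algebra is due to Huang \cite{H22}. Our residue identity is an analogue of the identities obtained from branched covers in \cite{X26b,Du26}. For the local relation between twisted modules and regular singular connections, see \cite{I26}. Lemma \ref{lem:span} is a twisted form of the spanning arguments of \cite{Bu02,MNT10}.

Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:bimod} constructs the bimodules and the algebras. Section \ref{sec:prop} establishes their universal property and their finiteness. Section \ref{sec:fusion} proves the fusion rules theorem and constructs the tensor product.

\section{Preliminaries}\label{sec:prelim}
Throughout, $V=\bigoplus_{k\ge k_0}V_k$ is a vertex operator algebra, so $\dim V_k<\infty$, and automorphisms fix $\omega$. We put $\C_+=\{\nu\in\C\mid\re\nu\ge0\}$. For a vector space $W$, let $W\langle z\rangle$ be the span of the series $z^\alpha(\log z)^jf(z)$ with $\alpha\in\C$, $j\in\N$ and $f\in W((z))$.

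\subsection{Twisted modules}
Let $g$ be an automorphism of $V$. For $d\in\C$, let $V[g,d]$ be its generalized eigenspace for the eigenvalue $e^{-2\pi id}$. Write $g=e^{2\pi i\Lambda}$, where $\Lambda$ preserves each $V_k$ and has eigenvalues with real part in $[0,1)$. The nilpotent part $N$ of $\Lambda$ is a derivation of $V$ which kills $\omega$ \cite{B16,HY19}. For $a\in V_k$ and $b\in V_l$ we always put $K=\max\{0,k+l-k_0\}$, so that $z^KY(a,z)b\in V[[z]]$.

\begin{definition}
A \emph{weak $g$-twisted module} is a vector space $M$ with a linear map $Y_M\colon V\otimes M\to M\langle z\rangle$ such that $Y_M(\vac,z)=1$ and, for homogeneous $a,b\in V$ and $w\in M$,
\begin{gather*}
Y_M(z^\Lambda a,z)w\in M((z)),\qquad (z_1-z_2)^K[Y_M(a,z_1),Y_M(b,z_2)]=0,\\
\big((z_1-z_2)^KY_M(a,z_1)Y_M(b,z_2)w\big)\big|_{z_1=z_2+z_0}=z_0^KY_M(Y(a,z_0)b,z_2)w.
\end{gather*}
The substitution means Taylor expansion in $z_0$.
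\end{definition}

This is Bakalov's form \cite{B16} of the notion in \cite{H10}; his Borcherds identity shows that the order of locality may be taken to be $K$. For $g$ of finite order it is the usual notion. Put
\[
\tY_M(a,x)=Y_M(x^{L_0}a,x)=\sum_{d\in\C}x^d\,o_d(x^{-N}a),\qquad \hY_M(a,x)=Y_M(x^{L_0}a,x-1).
\]
The first formula defines the modes $o_d(a)$, which vanish on $V[g,e]$ if $e-d\notin\Z$. The second is a series in $x-1$. Since $y^{L_0}Y(a,z)b=Y(y^{L_0}a,yz)y^{L_0}b$, the last two axioms are equivalent to
\begin{equation}\label{eq:axioms}
\begin{gathered}
(x-y)^K[\mathsf Y(a,x),\mathsf Y(b,y)]=0,\\
\big((x-y)^K\mathsf Y(a,x)\mathsf Y(b,y)w\big)\big|_{x=yt}=y^K(t-1)^K\,\mathsf Y\big(\hY_V(a,t)b,y\big)w
\end{gathered}
\end{equation}
for $\mathsf Y=\tY_M$, and they imply the same identities for $\mathsf Y=\hY_M$. Both sides of the second identity are power series in $t-1$. The $L_{-1}$-derivative property and the commutator formula for $\omega$ give
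\begin{equation}\label{eq:L0}
o_d\big((L_{-1}+L_0+N-d)a\big)=0,\qquad [L_0,o_d(a)]=o_d\big((d-N)a\big).
\end{equation}

\begin{definition}
A weak module $M$ is \emph{admissible} if it has a grading $M=\bigoplus_{\nu\in\C_+}M(\nu)$ with $o_d(a)M(\nu)\subseteq M(\nu+d)$. It is \emph{lower-bounded} if it is the sum of the generalized eigenspaces $M_{[h]}$ of $L_0$ and the real parts of its weights $h$ are bounded below. A lower-bounded module is \emph{grading-restricted} if each $M_{[h]}$ is finite-dimensional, and \emph{discrete} if each $\bigoplus_{\re h\le t}M_{[h]}$ is.
\end{definition}

Homomorphisms of admissible modules preserve degrees, and submodules are graded. We write $\overline M=\prod_\nu M(\nu)$, with projections $\pi_\nu$; if $\re\nu<0$, then $M(\nu)=0$ and $\pi_\nu=0$. A lower-bounded module is regarded as admissible by putting $\deg=\wt-c$ for a suitable constant $c$. Conversely, let $M$ be admissible and put $Z=L_0-\deg$. By \eqref{eq:L0}, $[Z,o_d(a)]=-o_d(Na)$. So each generalized eigenspace $M^c$ of $Z$ is a submodule, and it is lower-bounded with $\wt=\deg+c$.

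\subsection{Sections with prescribed monodromy}
Fix automorphisms $g_1,g_2$ and put $g_3=g_1g_2$. Let $\Lambda_i,N_i$ be the operators attached to $g_i$. Put $X=\C\setminus\{0,1\}$ and $R=\C[x,x^{-1},(x-1)^{-1}]$.

A \emph{multivalued function} is a holomorphic function on the lower half-plane which continues analytically along every path in $X$. On that half-plane we use the principal branches of $\log x$ and $\log(x-1)$. The counterclockwise loops $\gamma_1,\gamma_0$ around $1$ and $0$ generate $\pi_1(X)$, and a large counterclockwise circle is homotopic to $\gamma_1$ followed by $\gamma_0$. A multivalued function is \emph{meromorphic at} $p\in\{0,1,\infty\}$ if its branch on the half-plane extends meromorphically to a neighbourhood of $p$. Its \emph{expansions} $\iota_0,\iota_1,\iota_\infty$ are the series in $\C\langle x\rangle$, $\C\langle x-1\rangle$, $\C\langle x^{-1}\rangle$ which converge to that branch near the three points. They are unique when they exist.

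We use the classical solution of the Riemann--Hilbert problem in the class of regular singular systems; see \cite[Chapter 3]{AB94} or \cite{De70}.

\begin{theorem}[Plemelj]\label{thm:RH}
Let $\Lambda_1,\Lambda_2,\Lambda_3$ be endomorphisms of a finite-dimensional space $E$ with $e^{2\pi i\Lambda_1}e^{2\pi i\Lambda_2}=e^{2\pi i\Lambda_3}$. There is a multivalued function $\Phi$ with values in $GL(E)$ such that $(x-1)^{-\Lambda_1}\Phi$, $x^{-\Lambda_2}\Phi$ and $x^{-\Lambda_3}\Phi$ are meromorphic at $1$, $0$ and $\infty$, respectively.
\end{theorem}

Fix such a $\Phi$ for each $E=V_k$. Let $\cH_k$ be the space of $V_k$-valued multivalued functions $\phi$ satisfying the same three conditions. We call the elements of $\cH=\bigoplus_k\cH_k$ \emph{sections}. Let $\cK_k$ be the space of multivalued functions $F(a;x)$, linear in $a\in V_k$, such that $F((x-1)^{\Lambda_1}a;x)$, $F(x^{\Lambda_2}a;x)$ and $F(x^{\Lambda_3}a;x)$ are meromorphic at $1$, $0$ and $\infty$, respectively. The expansions have the form
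\begin{align*}
\iota_0\phi&=\sum_dx^{-d+N_2}\phi^0_d,&\iota_0F(a;x)&=\sum_dx^dF^0_d(x^{-N_2}a),\\
\iota_\infty\phi&=\sum_dx^{-d+N_3}\phi^\infty_d,&\iota_\infty F(a;x)&=\sum_dx^dF^\infty_d(x^{-N_3}a).
\end{align*}
Here $\phi^0_d\in V[g_2,d]$ and $\phi^\infty_d\in V[g_3,d]$, and the functionals $F_d^0$, $F_d^\infty$ vanish on the other generalized eigenspaces of $g_2$, $g_3$. We call $d$ an \emph{exponent} of $F$ at $p$ if $F^p_d\neq0$.

\begin{lemma}\label{lem:sections}
\begin{enumerate}
\item $\cH_k=\Phi\,(V_k\otimes R)$ and $\cK_k=(V_k^*\otimes R)\,\Phi^{-1}$.
\item For every real $t$, the coefficients $\phi^0_d$ with $\re d\ge-t$ and $\phi^\infty_d$ with $\re d\le t$ of a section can be prescribed arbitrarily, provided that almost all are zero.
\item For $F\in\cK_k$ and $\phi\in\cH_k$,
\begin{equation}\label{eq:residue}
\Res_{x=1}x^{-1}F(\phi(x);x)=\sum_dF^\infty_d(\phi^\infty_d)-\sum_dF^0_d(\phi^0_d).
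\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The functions $\Phi^{-1}\phi$ and $F\circ\Phi$ are meromorphic at all three points. They are therefore invariant under $\gamma_0$ and $\gamma_1$, hence rational with poles in $\{0,1,\infty\}$. The converse inclusions are clear. Part (2) follows from (1), because an element of $R$ can have any prescribed finite Laurent jets at $0$ and $\infty$. Part (3) is the residue theorem for $x^{-1}F(\phi(x);x)\in R$.
\end{proof}

If $M^1$ is a weak $g_1$-twisted module and $v\in M^1$, then $\hY_{M^1}(\iota_1\phi,x)v\in M^1((x-1))$. So we may define
\[\phi\cdot v=\Res_{x=1}x^{-1}\hY_{M^1}(\iota_1\phi,x)v.\]

\subsection{Twisted intertwining operators}
From now on $M^1$ is a weak $g_1$-twisted module, and $M^2,M^3$ are admissible $g_2$- and $g_3$-twisted modules. Whenever $\nu,\mu\in\C_+$ occur, we write $n=\re\nu$ and $m=\re\mu$.

\begin{definition}\label{def:map}
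An \emph{intertwining map} is a linear map $I\colon M^1\otimes M^2\to\overline{M^3}$ such that, for all $a\in V$, $v\in M^1$, $u\in M^2$ and $w'\in M^3(\nu)^*$, the series
\[
\langle w',\tY_{M^3}(a,x)I(v\otimes u)\rangle,\quad\langle w',I(v\otimes\tY_{M^2}(a,x)u)\rangle,\quad\langle w',I(\hY_{M^1}(a,x)v\otimes u)\rangle
\]
are the expansions at $\infty$, $0$ and $1$ of one multivalued function. These maps form the space $\cI\binom{M^3}{M^1\,M^2}$.
\end{definition}

As a function of $a\in V_k$, this multivalued function lies in $\cK_k$. So \eqref{eq:residue} gives the \emph{Jacobi identity}: for $\phi\in\cH$,
\begin{equation}\label{eq:Jacobi}
\pi_\nu I(\phi\cdot v\otimes u)=\sum_do_d(\phi_d^\infty)\,\pi_{\nu-d}I(v\otimes u)-\sum_d\pi_\nu I\big(v\otimes o_d(\phi^0_d)u\big).
\end{equation}

\begin{definition}\label{def:op}
Let $M^1,M^2,M^3$ be lower-bounded. An \emph{intertwining operator} assigns bilinearly to $v,u$ a series $\cY(v,z)u$, whose component in each $M^3_{[h]}$ is a finite sum of terms $w\,z^\alpha(\log z)^j$, subject to two conditions. First, $\cY(L_{-1}v,z)=\frac d{dz}\cY(v,z)$. Second, for each $\zeta\in\C$ the series
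\[
\langle w',Y_{M^3}(a,z_1)\cY(v,z_2)u\rangle,\quad\langle w',\cY(v,z_2)Y_{M^2}(a,z_1)u\rangle,\quad\langle w',\cY(Y_{M^1}(a,z_1-z_2)v,z_2)u\rangle,
\]
with $\log z_2=\zeta$, $\log z_1=\zeta+\log x$ and $\log(z_1-z_2)=\zeta+\log(x-1)$, are the expansions at $\infty$, $0$ and $1$ of one multivalued function of $x$.
\end{definition}

These are the derivative and duality axioms of \cite{DH26}. We do not impose the uniform bound on powers of $\log z$ required there, nor the axiom on products with several vertex operators (but see Remark \ref{rem:multi}).

\begin{proposition}\label{prop:op}
For lower-bounded modules, evaluation at $\log z=0$ is a bijection from intertwining operators to intertwining maps.
\end{proposition}
\begin{proof}
Put $I_\zeta(v\otimes u)=e^{-\zeta L_0}\cY(e^{\zeta L_0}v,e^\zeta)e^{\zeta L_0}u$. By \eqref{eq:L0}, $e^{\zeta L_0}\tY(a,x)e^{-\zeta L_0}=\tY(a,e^\zeta x)$ on each module. Hence the second condition at $\zeta$ says exactly that $I_\zeta$ is an intertwining map. Assume this for all $\zeta$. Then \eqref{eq:Jacobi} for the constant section $\omega$ reads
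\[L_0I_\zeta(v\otimes u)-I_\zeta(v\otimes L_0u)=I_\zeta((L_{-1}+L_0)v\otimes u).\]
It follows that, with $z=e^\zeta$ and $v'=e^{\zeta L_0}v$,
\[\partial_\zeta I_\zeta(v\otimes u)=z\,e^{-\zeta L_0}\big(\partial_z\cY(v',z)-\cY(L_{-1}v',z)\big)e^{\zeta L_0}u.\]
So the derivative property holds if and only if $I_\zeta$ is constant. The inverse bijection is thus $\cY(v,z)u=z^{L_0}I(z^{-L_0}v\otimes z^{-L_0}u)$.
\end{proof}

\begin{lemma}\label{lem:YM}
Let $M$ be an admissible $g$-twisted module, and take $(g_1,g_2)=(1,g)$. Then $I(b\otimes u)=\sum_do_d(b)u$ is an intertwining map $V\otimes M\to\overline M$.
\end{lemma}
\begin{proof}
Let $a,b,u$ be homogeneous and put $P(x,y)=(x-y)^K\langle w',\tY_M(a,x)\tY_M(b,y)u\rangle$. Its monomials have a fixed total degree. By locality, their exponents in $x$ and in $y$ are bounded below, and they lie in finitely many classes modulo $\Z$. So $P$ is a finite sum. By \eqref{eq:axioms}, the function $(x-1)^{-K}P(x,1)$ has the three required expansions.
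\end{proof}

\begin{remark}
All our arguments work word for word with the upper half-plane and $g_3=g_2g_1$. That choice gives the convention $(-1)^\alpha=e^{\pi i\alpha}$ of \cite{Z24}, while ours gives that of \cite{DH26}. For commuting automorphisms of finite order, the identities \eqref{eq:Jacobi} with $\phi=x^\alpha(x-1)^\beta a$ are the components of the usual generalized Jacobi identity at $z_2=1$. Theorem \ref{thm:universal} will show that they characterize intertwining maps.
\end{remark}

\section{Bimodules for arbitrary automorphisms}\label{sec:bimod}
\subsection{Construction of the bimodules}
For real $n,m\ge0$, put
\begin{gather*}
\cH_{n,m}=\{\phi\in\cH\mid\phi^0_d=0\text{ for }\re d\ge-m,\ \ \phi^\infty_d=0\text{ for }\re d\le n\},\\
O_{n,m}(M^1)=\operatorname{span}\{\phi\cdot v\mid\phi\in\cH_{n,m},\ v\in M^1\},\qquad\A_{n,m}(M^1)=M^1/O_{n,m}(M^1).
\end{gather*}
Let $D_{n,m}\subseteq(M^1)^*$ be the annihilator of $O_{n,m}(M^1)$, and put $D_{n,m}=0$ if an index is negative. Given $k,n,m$, every sufficiently large integer $r$ satisfies
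\begin{equation}\label{eq:r}
x^r(x-1)^{-2r}\Phi q\in\cH_{n,m}\quad\text{for all }q\in V_k[(x-1)^{-1}].
\end{equation}

\begin{lemma}\label{lem:one}
A functional $\la\in(M^1)^*$ lies in $D_{n,m}$ if and only if, for all $k$ and $v\in M^1$, there is $F_\la(\,\cdot\,,v;x)\in\cK_k$ with
\[\iota_1F_\la(a,v;x)=\la(\hY_{M^1}(a,x)v)\]
whose exponents have real part $\ge-m$ at $0$ and $\le n$ at $\infty$.
\end{lemma}
\begin{proof}
The ``if'' part follows from \eqref{eq:residue}. Conversely, let $\la\in D_{n,m}$ and put $\xi(a)=\la(\hY_{M^1}(\iota_1\Phi a,x)v)\in\C((x-1))$. By \eqref{eq:r}, $\Res_{x=1}x^{r-1}(x-1)^{-j}\xi(a)=0$ for $j\ge2r$. So $x^{r-1}\xi(a)$ is a Laurent polynomial in $x-1$, and $F=\xi\Phi^{-1}\in\cK_k$ has the required expansion at $1$.

Let $\re d<-m$ and $a\in V_k\cap V[g_2,d]$. Choose $\phi$ by Lemma \ref{lem:sections}(2) with $t$ large, $\phi_d^0=a$, and all other prescribed coefficients zero. Then $\phi\in\cH_{n,m}$, and \eqref{eq:residue} gives $F^0_d(a)=-\la(\phi\cdot v)=0$. The bound at $\infty$ is proved in the same way.
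\end{proof}

For $\la\in D_{n,m}$, define functionals $\rho_d(a)\la$ and $\ell_d(a)\la$ on $M^1$ by
\begin{align*}
\iota_0F_\la(a,v;x)&=(\rho(a,x)\la)(v)=\sum_dx^d\big(\rho_d(x^{-N_2}a)\la\big)(v),\\
\iota_\infty F_\la(a,v;x)&=(\ell(a,x)\la)(v)=\sum_dx^d\big(\ell_d(x^{-N_3}a)\la\big)(v).
\end{align*}
To compose these operators we need two-point functions.

\begin{lemma}\label{lem:two}
Fix $\la\in D_{n,m}$, $v\in M^1$ and weights $k,l$. For $a\in V_k$ and $b\in V_l$, the series
\begin{equation}\label{eq:G}
(x-y)^K\la\big(\hY_{M^1}(a,x)\hY_{M^1}(b,y)v\big)=(x-y)^K\la\big(\hY_{M^1}(b,y)\hY_{M^1}(a,x)v\big)
\end{equation}
is the expansion at $(1,1)$ of a finite sum $G(x,y)=\sum_iF_i(a;x)F_i'(b;y)$ with $F_i\in\cK_k$ and $F'_i\in\cK_l$. Moreover:
\begin{enumerate}
\item the exponents of $F_i,F'_i$ have real part $\ge-m$ at $0$ and $\le n+K$ at $\infty$;
\item $G(yt,y)=y^K(t-1)^KF_\la(\hY_V(a,t)b,v;y)$ as power series in $t-1$;
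\item each monomial $x^dy^e(\log x)^i(\log y)^j$ in the expansion of $G$ at $(0,0)$ has $\re(d+e)\ge K-m$, and each one at $(\infty,\infty)$ has $\re(d+e)\le K+n$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the left of \eqref{eq:G}, the coefficient of a monomial in $y-1$ and $\log(y-1)$ is a finite sum of terms $p(x)\la(\hY_{M^1}(a,x)v')$, with $p$ a polynomial of degree at most $K$. By Lemma \ref{lem:one}, it is the expansion of an element of $\cK_k$ satisfying the bounds in (1). The right side of \eqref{eq:G} bounds its pole at $1$ independently of the monomial. By Lemma \ref{lem:sections}(1), the elements of $\cK_k$ obeying all three bounds form a finite-dimensional space $H$. By symmetry, the coefficients with respect to $x-1$ lie in a similar space $H'\subseteq\cK_l$. An array whose columns lie in $H$ and whose rows lie in $H'$ belongs to $H\otimes H'$. This gives $G$ and (1).

The coefficients of each power of $t-1$ on the two sides of (2) are multivalued functions of $y$. They have the same expansion at $1$, by \eqref{eq:axioms} for $\hY_{M^1}$, and so they are equal.

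For (3), let $G^{(f)}$ be the part of the expansion at $(0,0)$ with $d+e=f$. It is a finite sum. If $\re f<K-m$, then (2) and Lemma \ref{lem:one} show that $G^{(f)}(yt,y)$ has zero Taylor series at $t=1$. Hence $G^{(f)}=0$. The same argument applies at $(\infty,\infty)$.
\end{proof}

\begin{lemma}\label{lem:compose}
We have $\rho_d(a)D_{n,m}\subseteq D_{n,m+\re d}$ and $\ell_d(a)D_{n,m}\subseteq D_{n-\re d,m}$. With $G$ as above,
\begin{align}
\iota_{x,0}\iota_{y,0}G&=(x-y)^K\big(\rho(b,y)\rho(a,x)\la\big)(v)=(x-y)^K\big(\rho(a,x)\rho(b,y)\la\big)(v),\label{eq:00}\\
\iota_{x,\infty}\iota_{y,\infty}G&=(x-y)^K\big(\ell(b,y)\ell(a,x)\la\big)(v)=(x-y)^K\big(\ell(a,x)\ell(b,y)\la\big)(v).\label{eq:infinf}
\end{align}
Furthermore, $\rho(a,x)$ and $\ell(b,y)$ commute.
\end{lemma}
\begin{proof}
In each coefficient on the left of \eqref{eq:G}, replace $\la(\hY_{M^1}(a,x)v')$ by $F_\la(a,v';x)$ and expand at $0$. This gives
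\begin{equation}\label{eq:half}
\iota_{y,1}\iota_{x,0}G=(x-y)^K(\rho(a,x)\la)(\hY_{M^1}(b,y)v).
\end{equation}
Let $G_d(y)$ be the coefficient of $x^d(\log x)^0$ in $\iota_{x,0}G$. Multiplying by $(x-y)^{-K}=\sum_{j\ge0}c_jx^jy^{-K-j}$, we obtain
\[(\rho_d(a)\la)(\hY_{M^1}(b,y)v)=\iota_1\sum_{j\ge0}c_jy^{-K-j}G_{d-j}(y).\]
The sum is finite and, as a function of $b$, lies in $\cK_l$. Its exponents have real part $\le n$ at $\infty$ by Lemma \ref{lem:two}(1), and $\ge-m-\re d$ at $0$ by Lemma \ref{lem:two}(3). Lemma \ref{lem:one} now gives the first inclusion; note that $\rho_d(a)\la=0$ if $m+\re d<0$.

For $\ell$, expand at $x=\infty$ instead. If $G'_d(y)$ denotes the corresponding coefficient, the sum becomes $\sum_{j\ge0}c'_jy^jG'_{d+K+j}(y)$. Its exponents have real part $\ge-m$ at $0$ and $\le n-\re d$ at $\infty$, which gives the second inclusion.

Now \eqref{eq:half} says that $\iota_{x,0}G=(x-y)^KF_{\rho(a,x)\la}(b,v;y)$. Expanding at $y=0$ gives the first equality in \eqref{eq:00}, and the symmetry \eqref{eq:G} gives the second. The proof of \eqref{eq:infinf} is the same. Expanding at $y=\infty$ instead, and using the symmetry again, gives
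\[(x-y)^K\big(\ell(b,y)\rho(a,x)\la\big)(v)=\iota_{x,0}\iota_{y,\infty}G=(x-y)^K\big(\rho(a,x)\ell(b,y)\la\big)(v).\]
In both products the exponents of $x$ have real part $\ge-m$, so $(x-y)^K$ can be cancelled.
\end{proof}

For $\nu,\mu\in\C_+$, let $\A_{\nu,\mu}(M^1)$ be a copy of $\A_{n,m}(M^1)$, and let $[v]_{\nu,\mu}$ denote the class of $v$ in it. Put
\[\A(M^1)=\bigoplus_{\nu,\mu\in\C_+}\A_{\nu,\mu}(M^1).\]
Let $a\in V[g_3,d]$ with $\nu-d\in\C_+$, and let $b\in V[g_2,d]$ with $\mu+d\in\C_+$. By Lemma \ref{lem:sections}(2) there are sections $\phi,\psi$ with
\begin{equation}\label{eq:phipsi}
\phi^\infty_e=\delta_{e,d}\,a,\quad\psi^\infty_e=0\quad(\re e\le n),\qquad\phi^0_e=0,\quad\psi^0_e=\delta_{e,d}\,b\quad(\re e\ge-m).
\end{equation}
They are unique modulo $\cH_{n,m}$. We define left and right operators by
\begin{equation}\label{eq:actions}
o_d(a)\,[v]_{\nu-d,\mu}=[\phi\cdot v]_{\nu,\mu},\qquad[v]_{\nu,\mu+d}\,o_d(b)=-[\psi\cdot v]_{\nu,\mu}.
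\end{equation}
The operators are zero for $a,b$ in the other generalized eigenspaces, and when the target index lies outside $\C_+$. For trivial automorphisms and $\nu=\mu=d=0$, the choices $\phi=\frac x{x-1}a$ and $\psi=-\frac1{x-1}b$ give the Frenkel--Zhu products.

\begin{proposition}\label{prop:actions}
The operators \eqref{eq:actions} are well defined, and their transposes are $\ell_d(a)$ and $\rho_d(b)$. Left and right operators commute. The left operators make $\bigoplus_\nu\A_{\nu,\mu}(M^1)$ an admissible $g_3$-twisted module. The transposed right operators make $\bigoplus_\mu\A_{\nu,\mu}(M^1)^*$ an admissible $g_2$-twisted module.
\end{proposition}
\begin{proof}
For $\la\in D_{n,m}$, \eqref{eq:residue} gives $\la(\phi\cdot v)=(\ell_d(a)\la)(v)$ and $-\la(\psi\cdot v)=(\rho_d(b)\la)(v)$. By Lemma \ref{lem:compose}, the first vanishes for $v\in O_{n-\re d,m}(M^1)$ and the second for $v\in O_{n,m+\re d}(M^1)$. This proves the first assertion, and commutativity follows from the same lemma.

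The vacuum axiom holds because $F_\la(\vac,v;x)=\la(v)$. The monodromy and truncation axioms hold by construction. For $\la\in\A_{\nu,\mu}(M^1)^*$, the series $(x-y)^K\la(\tY(a,x)\tY(b,y)[v]_{\kappa,\mu})$ is the part of total degree $\nu-\kappa+K$ of \eqref{eq:infinf}. So both identities \eqref{eq:axioms} follow from \eqref{eq:infinf} and the expansion of Lemma \ref{lem:two}(2) at $y=\infty$. For $\rho$, use \eqref{eq:00} and the expansion at $y=0$.
\end{proof}

\subsection{Twisted Zhu algebras}
Take $(M^1,g_1,g_2)=(V,1,g)$, and put $\Delta=L_{-1}+L_0+N$. Define
\[
A_{g,\nu,\mu}(V)=V\big/\big(O_{n,m}(V)+(\Delta-\nu+\mu)V\big),\qquad\bA_g=\bigoplus_{\nu,\mu\in\C_+}A_{g,\nu,\mu}(V),
\]
and put $A_{g,n}(V)=A_{g,n,n}(V)$. We again write $[a]_{\nu,\mu}$ for classes, and put $e_\nu=[\vac]_{\nu,\nu}$. Modules over $\bA_g$ and its subalgebras are assumed to be the direct sum of the images of the $e_\nu$.

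\begin{theorem}\label{thm:algebra}
\begin{enumerate}
\item $[a]_{\nu,\mu}=0$ in $\bA_g$ if and only if $o_{\nu-\mu}(a)M(\mu)=0$ for every admissible $g$-twisted module $M$.
\item $\bA_g$ is an associative algebra with orthogonal idempotents $e_\nu$. Letting $[a]_{\nu,\mu}$ act on $M(\mu)$ as $o_{\nu-\mu}(a)$ identifies admissible $g$-twisted modules with $\bA_g$-modules.
\item The map $\delta\colon[b]_{\nu,\mu}\mapsto[(\Delta-\nu+\mu)b]_{\nu,\mu}$ on $\A(V)$ commutes with the operators \eqref{eq:actions}. On its cokernel $\bA_g$ they become left and right multiplication.
\end{enumerate}
\end{theorem}
\begin{proof}
For a section $\phi$, the section $\phi^\sharp=N\phi-x\,\partial_x\phi$ has coefficients $e\phi^0_e$ and $e\phi_e^\infty$. We have $[L_{-1}+L_0,\hY_V(a,x)]=x\partial_x\hY_V(a,x)$, and $N$ is a derivation. Integration by parts therefore gives
\[\Delta(\phi\cdot b)=\phi\cdot\Delta b+\phi^\sharp\cdot b.\]
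So $\Delta$ preserves $O_{n,m}(V)$. For the sections \eqref{eq:phipsi}, both $\phi^\sharp-d\phi$ and $\psi^\sharp-d\psi$ lie in $\cH_{n,m}$, so $\delta$ commutes with \eqref{eq:actions}. By Proposition \ref{prop:actions}, $P_\mu=\bigoplus_\nu A_{g,\nu,\mu}(V)$ is then an admissible module.

Put $d=\nu-\mu$. We claim that $o_d(a)e_\mu=[a]_{\nu,\mu}$ in $P_\mu$. Let $a\in V[g,e]$, $f\in x^{-e}R$ and $\phi=f(x)x^Na$. The commutator above shows that $\hY_V(a,x)\vac=x^{L_{-1}+L_0}a$ as a power series in $x-1$. Hence
\[\phi\cdot\vac=\Res_{x=1}x^{-1}f(x)x^\Delta a\equiv\big(\Res_{x=1}x^{d-1}f(x)\big)\,a\pmod{(\Delta-d)V}.\]
If $e-d\notin\Z$, take $f=x^{r-e}(x-1)^{-2r}$ with $r$ large. Then $\phi\in\cH_{n,m}$ and the residue is $\binom{d-e+r-1}{2r-1}\neq0$, so both sides of the claim vanish. If $e=d$, the section $\phi$ of \eqref{eq:phipsi} can be chosen with $f=x^{-d}p$, where $p\in R$, $p(0)=0$ and $p(\infty)=1$. The residue is then $1$. This proves the claim, and with it the ``if'' part of (1). The ``only if'' part follows from \eqref{eq:L0} and from \eqref{eq:Jacobi} for the map of Lemma \ref{lem:YM}.

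The same Jacobi identity shows that, for the sections \eqref{eq:phipsi} and $v\in V$,
\[o_{\nu-\mu}(\phi\cdot v)=o_d(a)\,o_{\nu-\mu-d}(v),\qquad o_{\nu-\mu}(-\psi\cdot v)=o_{\nu-\mu-d}(v)\,o_d(b)\quad\text{on }M(\mu),\]
where now $d$ is as in \eqref{eq:phipsi}. Define $[a]_{\nu,\kappa}[v]_{\kappa,\mu}=o_{\nu-\kappa}(a)[v]_{\kappa,\mu}$, and let products with unequal middle indices be zero. By (1) and the first formula, this product is well defined and associative, and admissible modules are $\bA_g$-modules. The second formula completes (3). Conversely, every $\bA_g$-module is a quotient of a direct sum of the admissible modules $P_\mu=\bA_ge_\mu$, and so is admissible.
\end{proof}

\begin{theorem}\label{thm:bimodule}
For any $V$, $g_1$, $g_2$ and any weak $g_1$-twisted module $M^1$, the operators \eqref{eq:actions} make $\A(M^1)$ an $\bA_{g_3}$-$\bA_{g_2}$-bimodule. In particular, $\A_{n,m}(M^1)$ is an $A_{g_3,n}(V)$-$A_{g_2,m}(V)$-bimodule.
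\end{theorem}
\begin{proof}
Combine Proposition \ref{prop:actions} with Theorem \ref{thm:algebra}(2). The right module axioms hold because the transposed operators satisfy the left module axioms.
\end{proof}

\begin{remark}\label{rem:circle}
Suppose that $g_1,g_2$ commute and have finite order, and let $g_ia=e^{2\pi i\theta_i}a$. Let $\alpha$ be the largest element of $\theta_2+\Z$ not exceeding $m$, and $\beta$ the largest element of $-\theta_1-\theta_2+\Z$ not exceeding $n$. Then $\cH_{n,m}$ is spanned by the sections $x^{\alpha+1}(x-1)^{-\alpha-\beta-2-j}a$ with $j\ge0$. So $O_{n,m}(M^1)$ is spanned by the vectors
\[\Res_z\frac{(1+z)^{\wt a+\alpha}}{z^{\alpha+\beta+2+j}}\,Y_{M^1}(a,z)v.\]
As in \cite[Lemma 2.1.2]{Z96}, $j=0$ suffices, and these are the circle products of \cite{Z24}. In particular $A_{g,n}(V)$ is the algebra of \cite{DLM98} when $g$ has finite order. For such $g$, Theorem \ref{thm:algebra}(1) is known in connection with a conjecture of Dong and Jiang; see \cite{Z25,XH25}.
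\end{remark}

\section{Properties of \texorpdfstring{$\A_{n,m}(M^1)$}{the bimodules}}\label{sec:prop}
\subsection{The universal property}
By Theorems \ref{thm:algebra} and \ref{thm:bimodule},
\[\M(M^1,M^2)=\A(M^1)\otimes_{\bA_{g_2}}M^2\]
is an admissible $g_3$-twisted module. Define $\cF\colon M^1\otimes M^2\to\overline{\M(M^1,M^2)}$ by
\[\pi_\nu\cF(v\otimes u)=[v]_{\nu,\mu}\otimes u\qquad(u\in M^2(\mu)).\]
The homogeneous components of the image of $\cF$ span $\M(M^1,M^2)$.

\begin{theorem}\label{thm:universal}
For a linear map $I\colon M^1\otimes M^2\to\overline{M^3}$, the following are equivalent:
\begin{enumerate}
\item $I$ is an intertwining map;
\item $I$ satisfies \eqref{eq:Jacobi} for all sections;
\item $I=f\circ\cF$ for a homomorphism $f\colon\M(M^1,M^2)\to M^3$, which is then unique.
\end{enumerate}
\end{theorem}
\begin{proof}
We have seen that (1) implies (2). Assume (2), and put $f([v]_{\nu,\mu}\otimes u)=\pi_\nu I(v\otimes u)$ for $u\in M^2(\mu)$. For $\phi\in\cH_{n,m}$ the right side of \eqref{eq:Jacobi} vanishes, so $f$ depends only on the class of $v$. For the section $\psi$ of \eqref{eq:phipsi}, the identity says that $f$ is balanced over $\bA_{g_2}$. For the section $\phi$ of \eqref{eq:phipsi}, it says that $f$ is $\bA_{g_3}$-linear. This gives (3).

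Assume (3), and let $u\in M^2(\mu)$ and $w'\in M^3(\nu)^*$. The functional $\la(v)=\langle w',f([v]_{\nu,\mu}\otimes u)\rangle$ lies in $D_{n,m}$. By Proposition \ref{prop:actions},
\[(\ell_d(a)\la)(v)=\langle w',o_d(a)\pi_{\nu-d}I(v\otimes u)\rangle,\qquad(\rho_d(a)\la)(v)=\langle w',I(v\otimes o_d(a)u)\rangle.\]
So $F_\la(a,v;x)$ has the three expansions of Definition \ref{def:map}.
\end{proof}

\begin{corollary}\label{cor:kernel}
A vector $v\in M^1$ lies in $O_{n,m}(M^1)$ if and only if $\pi_nI(v\otimes u)=0$ for all admissible $M^2,M^3$, all $I\in\cI\binom{M^3}{M^1\,M^2}$ and all $u\in M^2(m)$.
\end{corollary}
\begin{proof}
Necessity follows from the theorem. For sufficiency take $M^2=\bA_{g_2}e_m$, $u=e_m$ and $I=\cF$. Then $\M(M^1,M^2)(n)=\A_{n,m}(M^1)$ and $\pi_nI(v\otimes u)=[v]_{n,m}$.
\end{proof}

\begin{remark}\label{rem:multi}
The finite-dimensionality argument of Lemma \ref{lem:two} and the expansion argument of Lemma \ref{lem:compose} apply to any number of variables. Thus, after multiplication by a power of $\prod_{i<j}(x_i-x_j)$, the series $\langle w',\tY(a_1,x_1)\cdots\tY(a_r,x_r)I(v\otimes u)\rangle$ is the expansion of a finite sum of products of one-variable functions from the spaces $\cK_k$. The convergence and analytic continuation of such products are therefore automatic. We shall not use this.
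\end{remark}

\subsection{Finiteness}
In this subsection $V$ is $C_2$-cofinite and of CFT type; that is, $C_2(V)=\operatorname{span}\{a_{(-2)}b\}$ has finite codimension, $V_0=\C\vac$, and $V_k=0$ for $k<0$. Choose $k_1$ with $V_k\subseteq C_2(V)$ for $k>k_1$, and put $E=V_1\oplus\dots\oplus V_{k_1}$.

\begin{lemma}\label{lem:span}
Let $M$ be a finitely generated admissible $g$-twisted module and let $t$ be real. Then $\bigoplus_{\re\nu\le t}M(\nu)$ is finite-dimensional, and there is a finite-dimensional graded subspace $Q$ with
\[M=Q+\sum_{\re d>t}o_d(E)M.\]
\end{lemma}
\begin{proof}
We may assume that $M$ is generated by one vector $w\in M(\mu)$. Filter $M$ by letting $M^{\le p}$ be the span of the vectors $o_{d_1}(a^1)\cdots o_{d_r}(a^r)w$ with $\sum\wt a^i\le p$. For $a\in V_k$, let $\sigma_d(a)$ be the operator induced by $o_d(a)$ on $\gr M$, raising the filtration degree by $k$.

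Let $a\in V_k\cap V[g,d]$ and $b\in V_l$. Apply \eqref{eq:Jacobi} to the map of Lemma \ref{lem:YM} and the sections $\phi=x^{-d+N}a$ and $\phi'=(x-1)^{-1}\phi$. We get
\begin{gather*}
o_f(\phi\cdot b)=[o_d(a),o_{f-d}(b)],\\
o_f(\phi'\cdot b)=\sum_{e\in d+1+\N}o_e(a)o_{f-e}(b)+\sum_{e\in d-\N}o_{f-e}(b)o_e(a).
\end{gather*}
Both $\phi\cdot b$ and $\phi'\cdot b-a_{(-1)}b$ are sums of vectors of weight less than $k+l$. So the $\sigma_d(a)$ generate a commutative algebra $B$, and $\gr M$ is a cyclic $B$-module generated by the class of $w$. In particular $\sigma_d(a)=0$ for $\re d<-m$. The second identity then shows that the series $\sigma(a)=\sum_d\sigma_d(a)s^d$ satisfy $\sigma(a_{(-1)}b)=\sigma(a)\sigma(b)$.

By \eqref{eq:L0}, $\sigma(L_{-1}a)=0$. Since $a_{(-2)}b=(L_{-1}a)_{(-1)}b$, we get $\sigma(a)=0$ whenever $\wt a>k_1$. Let $b^1,\dots,b^q$ be a basis of $E$ consisting of homogeneous generalized eigenvectors of $g$. Then $B$ is generated by the $\sigma_d(b^i)$, and $\sigma(b^i)^{k_1+1}=0$. Up to a power of $s$, $\sigma(b^i)$ is a Laurent series over $B$. Being nilpotent, it vanishes modulo every prime ideal of $B$. Hence each $\sigma_d(b^i)$ is nilpotent.

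It follows that $M$ is spanned by ordered monomials
\[o_{d_1}(b^{i_1})\cdots o_{d_r}(b^{i_r})w,\qquad\re d_1\ge\dots\ge\re d_r\ge-m,\quad b^{i_j}\in V[g,d_j],\]
in which the multiplicity of each factor $o_d(b^i)$ is bounded in terms of $i$ and $d$. Only finitely many of them have no factor with $\re d>t$; let $Q$ be their span. Every other monomial lies in $o_{d_1}(E)M$ with $\re d_1>t$, so its degree has real part greater than $t$. Both assertions follow.
\end{proof}

\begin{proposition}\label{prop:finite}
If $M^1$ is a finitely generated admissible $g_1$-twisted module, then every $\A_{n,m}(M^1)$ is finite-dimensional. In particular, so is every $A_{g,\nu,\mu}(V)$.
\end{proposition}
\begin{proof}
Put $z=x-1$, and choose $r$ satisfying \eqref{eq:r} for all $k\le k_1$. Let $b\in V_k\cap V[g_1,d]$ with $1\le k\le k_1$. Let $q\in V_k[z^{-1}]$ be the nonpositive part of the Laurent series
\[x^{1-k-r}z^{2r}\Phi^{-1}z^{k-1-d+N_1}b,\]
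and put $\phi=x^rz^{-2r}\Phi q\in\cH_{n,m}$. Then
\[x^{k-1}\iota_1\phi-z^{k-1-d+N_1}b\in z^{-2r}(\iota_1\Phi)V_k[[z]].\]
The exponents of $z$ on the right are bounded below independently of $b$ and $d$. So there is a real $t$, independent of $b$ and $d$, such that
\[\phi\cdot v=o_d(b)v+\sum_{\re e\le t}o_e(b_e)v\qquad(v\in M^1)\]
for certain $b_e\in V_k$. If $\re d>t$ and $v$ is homogeneous, then $o_d(b)v$ is thus congruent modulo $O_{n,m}(M^1)$ to a sum of vectors whose degrees have smaller real part. Take $Q$ from Lemma \ref{lem:span}. By that lemma, the real parts of the degrees of $M^1$ are well ordered, and induction on them gives $M^1=Q+O_{n,m}(M^1)$. For the last assertion take $M^1=V$.
\end{proof}

\section{The twisted fusion rules theorem and tensor products}\label{sec:fusion}
\subsection{The fusion rules theorem}
Let $V$ again be arbitrary. For subsets $S,S'\subseteq\C_+$, put
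\[
A_{g,S}(V)=\bigoplus_{\nu,\mu\in S}A_{g,\nu,\mu}(V),\qquad\A_{S',S}(M^1)=\bigoplus_{\nu\in S',\,\mu\in S}\A_{\nu,\mu}(M^1),\qquad M(S)=\bigoplus_{\nu\in S}M(\nu).
\]
The functor $M\mapsto M(S)$, from admissible modules to $A_{g,S}(V)$-modules, has the left and right adjoints
\[
\Ind U=\Big(\bigoplus_{\mu\in S}\bA_ge_\mu\Big)\otimes_{A_{g,S}(V)}U,\qquad\Coind U=\bigoplus_{\nu\in\C_+}\Hom_{A_{g,S}(V)}\Big(\bigoplus_{\kappa\in S}A_{g,\kappa,\nu}(V),U\Big).
\]
Both have $S$-part $U$. By adjunction, every nonzero quotient of $\Ind U$ and every nonzero submodule of $\Coind U$ has nonzero $S$-part. The natural maps
\[\varepsilon\colon\Ind M(S)\to M,\qquad\eta\colon M\to\Coind M(S)\]
are the identity on $S$-parts. We call $M$ \emph{$S$-induced} if $\varepsilon$ is bijective, and \emph{$S$-coinduced} if $\eta$ is bijective. For $S=\{m\}$, $\Ind U$ is the module of Verma type generated by $U$.

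Define the map \eqref{eq:res} by $\res(I)([v]_{\nu,\mu}\otimes u)=\pi_\nu I(v\otimes u)$ for $u\in M^2(\mu)$.

\begin{theorem}\label{thm:fusion}
Let $V$ be any vertex operator algebra, $g_1,g_2$ any automorphisms and $g_3=g_1g_2$. Let $M^1$ be a weak $g_1$-twisted module, let $M^2,M^3$ be admissible $g_2$- and $g_3$-twisted modules, and let $S_2,S_3\subseteq\C_+$.
\begin{enumerate}
\item The right side of \eqref{eq:res} is naturally isomorphic to
\[\cI\binom{\Coind M^3(S_3)}{M^1\ \ \Ind M^2(S_2)},\]
and $\res$ corresponds to composition with $\varepsilon$ and $\eta$.
\item The map $\res$ is bijective if $M^2$ is $S_2$-induced and $M^3$ is $S_3$-coinduced. In particular it is always bijective for $S_2=S_3=\C_+$, and \eqref{eq:FZ} holds if $M^2$ is $\{m\}$-induced and $M^3$ is $\{n\}$-coinduced.
\item Take $M^1=V$ and $g_1=1$. If, for a given $M^2$ and for $S_3=\C_+$, $\res$ is bijective for all $M^3$, then $M^2$ is $S_2$-induced. If, for a given $M^3$ and for $S_2=\C_+$, it is bijective for all $M^2$, then $M^3$ is $S_3$-coinduced.
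\end{enumerate}
\end{theorem}
\begin{proof}
Put $U^i=M^i(S_i)$. Associativity of tensor products gives
\begin{equation}\label{eq:Mind}
\M(M^1,\Ind U^2)(\nu)=\A_{\{\nu\},S_2}(M^1)\otimes_{A_{g_2,S_2}(V)}U^2.
\end{equation}
By Theorem \ref{thm:universal} and adjunction, the space in (1) is
\[\Hom_{\bA_{g_3}}\big(\M(M^1,\Ind U^2),\Coind U^3\big)=\Hom_{A_{g_3,S_3}(V)}\big(\M(M^1,\Ind U^2)(S_3),U^3\big).\]
Together with \eqref{eq:Mind}, and the fact that $\varepsilon,\eta$ are the identity on $U^2,U^3$, this proves (1). Part (2) follows.

For (3), let the bimodule endomorphism $\delta$ of Theorem \ref{thm:algebra}(3) act by precomposition on $\Hom_{\bA_{g_3}}(\A(V)\otimes_{\bA_{g_2}}M^2,M^3)$. Its kernel is $\Hom_{\bA_{g_2}}(M^2,M^3)$. Composition with $\varepsilon$ and $\eta$ commutes with this action, so it is bijective on the kernels whenever $\res$ is bijective. In the first case $\Hom(M^2,M^3)\to\Hom(\Ind U^2,M^3)$ is then bijective for all $M^3$. In the second, $\Hom(M^2,M^3)\to\Hom(M^2,\Coind U^3)$ is bijective for all $M^2$. Yoneda's lemma finishes the proof.
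\end{proof}

By Proposition \ref{prop:op}, for lower-bounded modules this is a theorem about intertwining operators. Recall that for $g$ of order $T$, $V$ is \emph{$g$-rational} if all $\frac1T\N$-graded admissible $g$-twisted modules are semisimple.

\begin{corollary}\label{cor:rational}
Suppose that $g_2,g_3$ have finite order and that $V$ is $g_2$- and $g_3$-rational. The automorphisms need not commute. Let $M^2,M^3$ be irreducible, with lowest degree $0$. Then \eqref{eq:FZ} holds whenever $M^2(m)\ne0$ and $M^3(n)\ne0$.
\end{corollary}
\begin{proof}
If $g$ has order $T$, then $A_{g,\nu,\mu}(V)=0$ unless $\nu-\mu\in\frac1T\Z$, by Theorem \ref{thm:algebra}(1). So $\Ind M^2(m)$ and $\Coind M^3(n)$ are semisimple. By irreducibility, $\varepsilon$ is surjective and $\eta$ is injective. The kernel of $\varepsilon$ is a quotient of $\Ind M^2(m)$ which vanishes in degree $m$. The cokernel of $\eta$ is a submodule of $\Coind M^3(n)$ which vanishes in degree $n$. Hence both are zero.
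\end{proof}

\begin{remark}\label{rem:compare}
In the setting of \cite{Z24}, the bimodule defined there is a quotient of $\A_{n,m}(M^1)$. Every homomorphism on the right of \eqref{eq:FZ} comes from an intertwining operator, and so factors through that quotient. Thus the case $n=m$ of Corollary \ref{cor:rational} gives the fusion rules theorem of \cite{Z24}. That theorem is stated for every $m$, but the nonvanishing condition is needed. For example, if $M^1=M^2=M^3=V$ is the moonshine module and $m=1$, the left side is one-dimensional and the right side is zero.
\end{remark}

\subsection{Tensor products}
Let $M^1,M^2$ be lower-bounded. Their \emph{tensor product} $M^1\boxtimes M^2$ is a lower-bounded $g_3$-twisted module with an intertwining operator through which every intertwining operator into a lower-bounded $g_3$-twisted module factors uniquely. Write $\M=\M(M^1,M^2)$, and recall that $\M^c$ is the generalized $c$-eigenspace of $Z=L_0-\deg$.

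\begin{theorem}\label{thm:tensor}
Let $V$, $g_1$ and $g_2$ be arbitrary.
\begin{enumerate}
\item If $\dim\M(n)<\infty$ for all $n\in\N$, then $M^1\boxtimes M^2$ exists and is finitely generated and discrete. It equals $\M^c$ for every sufficiently negative real $c$.
\item Suppose that $g_3$ is semisimple and that $M^1,M^2$ have countable dimension. If a finitely generated discrete tensor product exists, then $\dim\M(n)<\infty$ for all $n\in\N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call a nonzero lower-bounded module a \emph{target} if it is spanned by the components of the image of an intertwining map from $M^1\otimes M^2$. By Theorem \ref{thm:universal}, a target is a quotient of $\M$ for every admissible grading of the form $\wt-c$. Every nonzero intertwining map into a lower-bounded module factors through a submodule which is a target, and nonzero quotients of targets are targets.

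(1) Let $n'\in\N$ with $n'\ge\re\nu$. Apply Theorem \ref{thm:universal} to $\cF$, with the degrees of its codomain raised by $n'-\nu$. This gives a surjection $\M(n')\to\M(\nu)$ which commutes with $L_0$. So all $\M(\nu)$ are finite-dimensional and $\M=\bigoplus_\gamma\M^\gamma$. For fixed $c$, the spaces $\M^c(\nu)$ have distinct weights $c+\nu$, so
\[\sum_{\re\nu\le n'}\dim\M^c(\nu)\le\dim\M(n').\]
Thus each $\M^c$ is discrete.

Let $\Sigma$ be the finite set of eigenvalues of $L_0$ on $\M(1)$. Let $W$ be a target, and let $b$ be the infimum of the real parts of its weights. Choose a weight $h$ with $\re h\le b+1$, and grade $W$ by $\wt-h+1$. Then $W_{[h]}$ is a quotient of $\M(1)$, so $h\in\Sigma$. Hence every target has a weight in $\Sigma$. Moreover, if $c\le\re h-1$ for all $h\in\Sigma$, then all weights of all targets have real part at least $c$.

Fix such a $c$, and grade the targets by $\wt-c$. A homomorphism from $\M$ to a target commutes with $Z$, so it factors through $\M^c$. Therefore every intertwining map into a lower-bounded module factors through the projection of $\cF$ to $\M^c$. The factorization is unique because the components of that projection span $\M^c$. By Proposition \ref{prop:op}, $\M^c$ is a tensor product. Its quotient by the submodule generated by $\bigoplus_{h\in\Sigma}\M^c_{[h]}$ has no weight in $\Sigma$, and is therefore zero. So $\M^c$ is finitely generated.

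(2) Now $N_3=0$, so $Z$ commutes with all modes. Every target is a quotient of $M^1\boxtimes M^2$, which has only countably many weights. Suppose that $w\in\M(\nu)$ is killed by no nonzero polynomial in $Z$. Solutions $w_\gamma$ of $(Z-\gamma)w_\gamma=w$ for distinct $\gamma$ are linearly independent, as one sees by applying $\prod_\gamma(Z-\gamma)$ to a linear relation. Since $\M(\nu)$ has countable dimension, $w\notin(Z-\gamma)\M$ for uncountably many $\gamma$. For these $\gamma$, the module $\M/(Z-\gamma)\M$ is a target having $\nu+\gamma$ as a weight. This is a contradiction, so $\M=\bigoplus_\gamma\M^\gamma$.

Let $M^1\boxtimes M^2$ be generated in weights of real part at most $t$. Each $\M^\gamma$ is a quotient of it with weights in $\gamma+\C_+$, so $\M^\gamma=0$ for $\re\gamma>t$. Hence $\dim\M(n)\le\sum_{\re h\le n+t}\dim(M^1\boxtimes M^2)_{[h]}<\infty$.
\end{proof}

If $M^2$ is $\{m\}$-induced, \eqref{eq:Mind} makes the construction explicit. For $n=\re h-c\ge0$, the space $(M^1\boxtimes M^2)_{[h]}$ is the generalized $h$-eigenspace of $[\omega]$ on $\A_{n,m}(M^1)\otimes_{A_{g_2,m}(V)}M^2(m)$. The finiteness condition can fail: for two Verma modules of the Virasoro algebra, $\M(0)$ is a polynomial ring in one variable \cite{Li99}.

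\begin{theorem}\label{thm:C2}
Let $V$ be $C_2$-cofinite and of CFT type, and let $g_1,g_2$ be arbitrary automorphisms. Let $M^i$ be a grading-restricted $g_i$-twisted module for $i=1,2,3$.
\begin{enumerate}
\item The tensor product $M^1\boxtimes M^2$ exists and is grading-restricted, and $\cI\binom{M^3}{M^1\,M^2}$ is finite-dimensional.
\item Grade $M^i$ by $\wt-c_i$ for $i=2,3$. There are finite sets $S_i$, depending only on $V$, $g_i$ and $c_i$, for which \eqref{eq:res} is bijective. The algebras and the bimodule in \eqref{eq:res} are then finite-dimensional.
\item Suppose that $V\neq\C\vac$ is simple and that $M^2,M^3$ are indecomposable. Take $c_i$ to be a weight of $M^i$ with minimal real part. Then \eqref{eq:FZ} holds for all sufficiently large integers $n$ and $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $g$ be any automorphism. The algebra $A_{g,0}(V)$ is finite-dimensional by Proposition \ref{prop:finite}; let $\Sigma_g$ be the set of roots of the minimal polynomial of $[\omega]$ in it. Consider a nonzero cyclic submodule of a lower-bounded $g$-twisted module. By Lemma \ref{lem:span} it has a weight $h$ of minimal real part. Grading it by $\wt-h$, we see that $h\in\Sigma_g$. Hence every nonzero lower-bounded module has a weight in $\Sigma_g$, and all its weights have real part at least $c_g=\min\re\Sigma_g$. Applying this to quotients, we see that a lower-bounded module is generated by its weight spaces of weights in $\Sigma_g$. In particular, grading-restricted modules are finitely generated, and so discrete.

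(1) If $u_j\in M^2(\mu_j)$ are finitely many generators, then $\M(n)$ is spanned by the spaces $\A_{n,\mu_j}(M^1)\otimes u_j$. It is finite-dimensional by Proposition \ref{prop:finite}, so Theorem \ref{thm:tensor} applies. The space $\Hom_V(M^1\boxtimes M^2,M^3)$ is finite-dimensional because the tensor product is finitely generated.

(2) Let $M$ be a lower-bounded $g$-twisted module graded by $\wt-c$, and let $S\subseteq\C_+$. Since each $A_{g,\nu,\nu}(V)$ is finite-dimensional, every admissible module is the direct sum of the generalized eigenspaces of $Z$. In $\Ind M(S)$ and $\Coind M(S)$, the summands with eigenvalue different from $c$ have zero $S$-part, and so vanish. Therefore:
\begin{equation}\label{eq:star}
\text{the kernels and cokernels of $\varepsilon$ and $\eta$ are lower-bounded, with no weight in $S+c$.}
\end{equation}
For $S=\C_+\cap(\Sigma_g-c)$ they have no weight in $\Sigma_g$, and hence are zero. So $M$ is $S$-induced and $S$-coinduced. Now apply Theorem \ref{thm:fusion} and Proposition \ref{prop:finite}.

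(3) Let $w\neq0$ be a vector in a weak $g$-twisted module. By the last module axiom, $\{a\mid Y(a,z)w=0\}$ is an ideal of $V$. It does not contain $\vac$, so
\begin{equation}\label{eq:nonzero}
Y(a,z)w\ne0\quad\text{for all }a\ne0.
\end{equation}
Applied to the module $V$, this shows that $\Gamma=\{d\mid V[g,d]\neq0\}$ is closed under addition. Since every nonzero vector generates $\vac$, $\Gamma$ is a group. The weights of an indecomposable module lie in a single coset of $\Gamma$.

We claim that for each $h\in\C$ and all sufficiently large integers $j$, every nonzero lower-bounded module $W$ with weights in $h+\Gamma$ has $W_{[h+j]}\neq0$. Passing to a subquotient, we may assume that $W$ is irreducible. Grade it by $\wt-c_g$ and put $S=\Sigma_g-c_g$. By the proof of (2), $W$ is induced from $W(S)$, which is a simple module over the finite-dimensional algebra $A_{g,S}(V)$. So there are only finitely many irreducible modules, and it suffices to treat one.

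By \eqref{eq:nonzero}, $W$ contains a nonzero vector $w$ with weight in $h+\Z$. The operators $L_{\pm j}$ with $j$ large generate the Virasoro algebra, and $Y(\omega,z)w\neq0$. Since $L_jw=0$ for large $j$, we must have $L_{-j}w\ne0$ for arbitrarily large $j$. Finally, $L_{-1}$ is injective on $W_{[h']}$ when $\re h'>-c_g$. Indeed, an $L_0$-eigenvector in its kernel would generate a finite-dimensional $\mathfrak{sl}_2$-module, in which the weight $-h'$ occurs. This proves the claim.

Now let $M$ be $M^2$ or $M^3$, with $g$ and $c$ the corresponding automorphism and constant, and let $S=\{j\}$. Since $A_{g,\nu,\mu}(V)=0$ unless $\nu-\mu\in\Gamma$, the modules in \eqref{eq:star} have weights in $c+\Gamma$. For large $j$ they vanish, by the claim. So $M$ is $\{j\}$-induced and $\{j\}$-coinduced, and Theorem \ref{thm:fusion} gives \eqref{eq:FZ}.
\end{proof}

\end{document}
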